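\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin=2.6cm,vmargin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Congruence of capillary hypersurfaces by rounding the corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guimar\~aes's congruence theorem for mean convex
capillary hypersurfaces supported on a hyperplane, in arbitrary codimension.
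Each immersion is joined to its mirror image by small circular arcs, so that
no mixed boundary value problem and no regularity theory at a corner are
needed. We also prove his two congruence theorems for a spherical support
under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

A basic rigidity question asks which data determine a Euclidean submanifold up
to congruence. Two immersions $\psi\colon\Sigma^n\to\R^{n+1}$ and
$\psi'\colon\Sigma^n\to\R^{n+p}$ will be called \emph{congruent} if
$\psi'=L\circ\psi$ for a distance preserving affine map
$L\colon\R^{n+1}\to\R^{n+p}$. Generalizing a theorem of Schur on convex curves,
Ros showed that for closed mean convex hypersurfaces it is enough to know the
metric and an upper bound for the mean curvature.

\begin{theorem}[Theorem 2 in~\cite{Ros}]\label{thm:ros}
Let $\Sigma^n\subset\R^{n+1}$ be a closed embedded hypersurface with
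$H_\Sigma\geq0$. Every isometric immersion of $\Sigma$ into $\R^{n+p}$ whose
mean curvature vector has length at most $H_\Sigma$ is congruent to the
inclusion.
\end{theorem}

Ros extends the second immersion harmonically to the enclosed domain and reads
off from Reilly's formula~\cite{Reilly} that the extension is affine. This
method was carried over to manifolds with a lower Ricci bound by Hang and
Wang~\cite{HW} and by Miao and Wang~\cite{MW}, and to the hemisphere by Freitas
and Guimar\~aes~\cite{FG}.

Recently Guimar\~aes~\cite{Gui} treated hypersurfaces whose boundary
$\Gamma=\partial\Sigma$ meets a hyperplane or a sphere at a constant angle
$\theta$. Our main purpose is to give a simpler proof of his principal result,
the capillary version of Theorem~\ref{thm:ros}.

\begin{theoremA}[\cite{Gui}]
Let $0<\theta\leq\frac\pi2$, and let $S\subset\R^{n+1}$ and
$\hat S\subset\R^{n+p}$ be hyperplanes. Suppose that the compact embedded
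hypersurface $\psi\colon\Sigma^n\to\R^{n+1}$ is $\theta$-capillary in $S$, with
$\Sigma\cap S=\Gamma$ and $H_\Sigma\geq0$. Then every isometric immersion
$\psi'\colon\Sigma^n\to\R^{n+p}$ that is $\theta$-capillary in $\hat S$ and
satisfies $|\vec H'|\leq H_\Sigma$ is congruent to $\psi$.
\end{theoremA}

The proof in~\cite{Gui} solves a Dirichlet--Neumann problem in the domain
between $\Sigma$ and $S$, which has a corner along $\Gamma$. It needs the
solution to be $C^1$ up to the corner, with square integrable Hessian and with
integrable second derivatives on both faces. This is drawn from
Lieberman~\cite{Lie86,Lie89} and Jia, Xia and Zhang~\cite{JXZ}, with a separate
argument for $\theta=\frac\pi2$ (see \cite[Remark~4.1]{Gui}). One then computes
a corner term in Reilly's formula, shows that it cancels, and analyses the case
of equality.

We remove the corner before solving any equation. We join $\Sigma$ to a mirror
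image of itself by circular arcs of radius $\eps$, and do the same for $\psi'$.
Because the contact angles agree, the two families of arcs are congruent arc by
arc. The integrand in Reilly's formula is then nonnegative on both copies of
$\Sigma$, and bounded below on the band between them, whose area is $O(\eps)$.
Letting $\eps\to0$ proves the theorem. The only elliptic result used is the
textbook solvability of the Dirichlet problem on a $C^{1,1}$ domain, and no
estimate uniform in the domain is required of it.

For a spherical support, Theorems~B and~C of~\cite{Gui} assume that $\psi$ is
an embedding and that the components of $\Gamma$ bound pairwise disjoint mean
convex domains of $\Sph^n$, each inside an open hemisphere. These domains make
up the region $T\subset\Sph^n$ that closes up $\Sigma$. Such hypotheses force
$n\geq2$, and the two theorems are contained in the following ones.

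\begin{theoremB}
Let $\Sigma^n$ be compact, $n\geq2$, and let
$\psi,\psi'\colon\Sigma^n\to\R^{n+1}$ be minimal isometric immersions with free
boundary in $\Sph^n$. If $\psi$ maps some component of $\Gamma$ into an open
hemisphere, then $\psi$ and $\psi'$ are congruent.
\end{theoremB}

\begin{theoremC}
Let $0<\theta<\frac\pi2$. Suppose that the compact embedded hypersurface
$\psi\colon\Sigma^n\to\overline{\mathbb B}^{\,n+1}$ is $\theta$-capillary in
$\Sph^n$, that $H_\Sigma\geq0$, and that each component of $T$ has connected
boundary. Then every isometric immersion $\psi'\colon\Sigma^n\to\R^{n+1}$ that
is $\theta$-capillary in $\Sph^n$ and satisfies $|\vec H'|\leq H_\Sigma$ is
congruent to $\psi$.
\end{theoremC}

Here too we avoid corner estimates, as well as the hemisphere theorem
of~\cite{FG} on which the original proofs depend. A result related to
Theorem~B, under a spectral hypothesis, is due to Kusner and
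McGrath~\cite[Proposition~3.1]{KM}. The Heintze--Karcher inequality
in~\cite{Gui} is independent of the congruence theorems and is not treated in
this note.

The ingredients are not new. The harmonic extension and the
estimate~\eqref{eq:ros} below are Ros's, and the square in~\eqref{eq:square} is
completed as in~\cite[Section~2]{MW}. Doubling a mean convex domain and
rounding its edges is a familiar device from the work of Gromov and
Lawson~\cite{GL} and Gromov~\cite{Gro} on scalar curvature. Bounding Hessians
on smoother approximating domains is the classical approach to the Dirichlet
problem on convex sets~\cite[Chapter~3]{Gri}. What we add is the simultaneous
rounding of the two immersions.

Section~\ref{sec:prelim} contains the notation and the form of Reilly's formula
that we use. The three theorems are proved in Section~\ref{sec:congruence}.

\section{Preliminaries}\label{sec:prelim}

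Our conventions are those of~\cite{Gui}. The manifold $\Sigma$ is compact and
connected, its boundary $\Gamma$ may be disconnected, and $\psi,\psi'$ are
smooth up to $\Gamma$. The letter $g$ stands for the Euclidean metric and for
the metrics it induces. When $\psi$ is an embedding we regard it as an
inclusion. Then $\Sigma$ and a region $T$ of the support enclose a bounded
domain $\Omega$. We denote by $\nu$ and $N$ the outward unit normals of
$\Omega$ along $\Sigma$ and $T$, and by $\mu$ and $\bar\nu$ the outward unit
conormals of $\Gamma$ in $\Sigma$ and in $T$. To be \emph{$\theta$-capillary}
means that, along $\Gamma$,
\begin{equation}\label{eq:cap}
  \mu=\cos\theta\,\bar\nu+\sin\theta\,N,\qquad
  \nu=\sin\theta\,\bar\nu-\cos\theta\,N.
\end{equation}
The immersion $\psi'$ is $\theta$-capillary in a hypersurface $\hat S$ with
unit normal $\hat N$ if $\psi'(\Gamma)\subset\hat S$ and
$g(\psi'_*\mu,\hat N)=\sin\theta$. For $\theta<\frac\pi2$ this says that
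\begin{equation}\label{eq:cap2}
  \psi'_*\mu=\cos\theta\,\hat\nu+\sin\theta\,\hat N,
\end{equation}
where $\hat\nu$ is a smooth unit field along $\Gamma$, tangent to $\hat S$ and
normal to $\psi'(\Gamma)$. On a hyperplane $N$ and $\hat N$ are constant, and
on $\Sph^n$ they are the position vector. \emph{Free boundary} means
$\theta=\frac\pi2$.

For a hypersurface $M$ with unit normal $\nu$ we put
$h(v,w)=g(\bar\nabla_v\nu,w)$ and $H_M=\operatorname{tr}h$. We write $\kappa_i$
for the principal curvatures and $e_i$ for orthonormal principal directions. If
$M$ is of class $C^{1,1}$, these are defined almost everywhere. The mean
curvature vector of $\psi'$ is $\vec H'=\Delta_\Sigma\psi'$.

Let $D\subset\R^{n+1}$ be a bounded domain with $C^{1,1}$ boundary $M$. By
\cite[Theorem~9.15]{GT}, every $f\in C^{1,1}(M,\R^m)$ has a harmonic extension
$F\in W^{2,2}(D,\R^m)$. For this extension Reilly's formula reads as follows.

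\begin{theorem}[\cite{Reilly}]\label{thm:reilly}
With $u=\partial_\nu F$, we have
\begin{equation}\label{eq:reilly}
  \int_D|\bar\nabla^2F|^2=-\int_M\mathcal I,\qquad
  \mathcal I:=H_M|u|^2+2g(u,\Delta_Mf)+\sum_{i=1}^n\kappa_i|f_*e_i|^2 .
\end{equation}
\end{theorem}

\begin{proof}
We recall the usual derivation, to make clear that $C^{1,1}$ regularity
suffices. Let $\phi\in C^\infty(\R^{n+1})$ and write $\bar\nabla\phi=Z+w\nu$
along $M$, with $Z$ tangent. Both $w$ and $Z$ are Lipschitz. The field
$(\bar\Delta\phi)\bar\nabla\phi-\frac12\bar\nabla|\bar\nabla\phi|^2$ has normal
component $H_Mw^2+w\dv_MZ-Z(w)+h(Z,Z)$, so the divergence theorem on $D$ and on
$M$ gives
\[
  \int_D\bigl[(\bar\Delta\phi)^2-|\bar\nabla^2\phi|^2\bigr]
  =\int_M\bigl[H_Mw^2+2w\dv_MZ+h(Z,Z)\bigr].
\]
As functions of $\phi\in W^{2,2}(D)$, the traces $w,Z$ are continuous in
$H^{1/2}(M)$, and hence $\dv_MZ$ is continuous in the dual space $H^{-1/2}(M)$.
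By density the identity holds for each component of $F$, and summing
gives~\eqref{eq:reilly}.
\end{proof}

We need two pointwise lower bounds, valid whatever the value of $u$. Where $f$
is isometric and $|\Delta_Mf|\leq H_M$,
\begin{equation}\label{eq:ros}
  \mathcal I\geq H_M(|u|-1)^2\geq0.
\end{equation}
Where $H_M>0$, for arbitrary $f$,
\begin{equation}\label{eq:square}
  \mathcal I\geq\sum_{i=1}^n\kappa_i|f_*e_i|^2-\frac{|\Delta_Mf|^2}{H_M}.
\end{equation}
The next observation takes the place of a discussion of equality.

\begin{lemma}\label{lem:affine}
Let $M\subset\R^{n+1}$ be a connected $C^1$ hypersurface that lies in no
hyperplane. An affine map $L\colon\R^{n+1}\to\R^m$ that restricts to an
isometric immersion of $M$ preserves distances.
\end{lemma}

\begin{proof}
The quadratic form $v\mapsto|L_*v|^2-|v|^2$ vanishes on every $T_xM$. Since
$T_xM$ varies continuously and is not constant, these are infinitely many
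hyperplanes. A nonzero quadratic form has at most two linear factors, so the
form is zero.
\end{proof}

\section{Congruence}\label{sec:congruence}

We start with the hyperplane. Throughout, we use that smooth hypersurfaces or
maps which fit together to first order along a smooth seam are of class
$C^{1,1}$.

\begin{proof}[Proof of Theorem~A]
Since $\Sigma\cap S=\Gamma$, the domain $\Omega$ lies on one side of $S$, and
$N$ points to the other. For small $\eps>0$, let $R$ and $\hat R$ be the
reflections in the hyperplanes $S+\eps\cos\theta\,N$ and
$\hat S+\eps\cos\theta\,\hat N$.

\smallskip
\emph{Closing up.} Suppose first that $\theta<\frac\pi2$. Put
$a(s)=\sin s-\sin\theta$ and $b(s)=\cos\theta-\cos s$. For $z\in\Gamma$ and
$\theta\leq s\leq\pi-\theta$, define
\begin{equation}\label{eq:arcs}
\begin{aligned}
  X(z,s)&=z+\eps a(s)\,\bar\nu(z)+\eps b(s)\,N,\\
  Y(z,s)&=\psi'(z)+\eps a(s)\,\hat\nu(z)+\eps b(s)\,\hat N .
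\end{aligned}
\end{equation}
For fixed $z$ both curves are circular arcs of radius $\eps$. For fixed $s$,
the map $X(\cdot,s)$ parametrizes a hypersurface parallel to $\Gamma$ in $S$,
translated by $\eps b(s)N$. As $b$ is strictly increasing, the image $B$ of $X$
is an embedded band in the slab between $S$ and $R(S)$. Set
\[
  M=\Sigma\cup B\cup R(\Sigma),\qquad
  f=\begin{cases}
      \psi' &\text{on }\Sigma,\\
      Y\circ X^{-1} &\text{on }B,\\
      \hat R\circ\psi'\circ R &\text{on }R(\Sigma).
    \end{cases}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
  \fill[black!8] (2,0) arc[start angle=45,end angle=135,radius=2.828] -- cycle;
  \draw[black!55] (-3,0) -- (3,0) node[right,black] {$S$};
  \draw[black!55,dashed] (-3,-0.636) -- (3,-0.636) node[right,black] {$R(S)$};
  \draw[thick] (2,0) arc[start angle=45,end angle=135,radius=2.828];
  \draw[thick] (-2,-0.636) arc[start angle=225,end angle=315,radius=2.828];
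  \draw[line width=2pt] (-2,0) arc[start angle=135,end angle=225,radius=0.45];
  \draw[line width=2pt] (2,0) arc[start angle=45,end angle=-45,radius=0.45];
  \node at (0,0.38) {$\Omega$};
  \node at (-1.3,0.8) {$\Sigma$};
  \node at (-1.55,-1.42) {$R(\Sigma)$};
  \node at (2.38,-0.318) {$B$};
\end{tikzpicture}
\end{figure}

At $s=\theta$ we have $X=z$ and $Y=\psi'(z)$, and \eqref{eq:cap} and
\eqref{eq:cap2} give $\partial_sX=\eps\mu$ and $\partial_sY=\eps\psi'_*\mu$.
Thus the pieces of $M$ and of $f$ fit to first order along $\Gamma$. They also
fit along $R(\Gamma)$, because $X(z,\pi-s)=RX(z,s)$ and
$Y(z,\pi-s)=\hat RY(z,s)$. If $\theta=\frac\pi2$ we omit the band, and the two
halves fit directly because $\mu=N$ and $\psi'_*\mu=\hat N$. In either case $M$
bounds a $C^{1,1}$ domain $D\supset\Omega$, and $f$ is of class $C^{1,1}$. Let
$F_\eps$ be its harmonic extension to $D$.

\smallskip
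\emph{The estimate.} By~\eqref{eq:ros}, $\mathcal I\geq0$ on
$\Sigma\cup R(\Sigma)$. On the band, $X_*v=v+\eps a\bar\nabla_v\bar\nu$ belongs
to $T_z\Gamma$ for $v\in T_z\Gamma$. Hence the outward normal is
$\nu=\sin s\,\bar\nu-\cos s\,N$, and the induced metric is $\eps^2ds^2+g_s$,
where $g_s$ is a metric on $\Gamma$ and $g_s-g_\Gamma=O(\eps)$ together with
its derivatives in $z$ and $s$. All error terms are uniform in $(z,s)$.

Since $\partial_s\nu=\eps^{-1}\partial_sX$, the arcs are lines of curvature
with principal curvature $\eps^{-1}$. The other principal curvatures are
bounded, and so are the derivatives of $Y$ in $z$. Moreover
$|\partial_sY|=|\partial_s^2Y|=\eps$, so $f$ preserves length along the arcs,
and
\[
  \Delta_Mf=\eps^{-2}\partial_s^2Y
  +\eps^{-2}\bigl(\partial_s\log\sqrt{\det g_s}\bigr)\partial_sY+\Delta_{g_s}Y
  =\eps^{-2}\partial_s^2Y+O(1).
\]
Therefore each of the three quantities
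\[
  H_M,\qquad \sum_i\kappa_i|f_*e_i|^2,\qquad |\Delta_Mf|
\]
equals $\eps^{-1}+O(1)$ on $B$. In particular $H_M>0$ there, and the terms of
order $\eps^{-1}$ cancel in~\eqref{eq:square}. So $\mathcal I$ is bounded below
on $B$, independently of $\eps$. The area of $B$ is $O(\eps)$, and
\eqref{eq:reilly} yields
\begin{equation}\label{eq:small}
  \int_\Omega|\bar\nabla^2F_\eps|^2\leq\int_D|\bar\nabla^2F_\eps|^2
  \leq-\int_B\mathcal I\leq C\eps .
\end{equation}

\smallskip
\emph{The limit.} The Lipschitz domain $\Omega$ does not depend on $\eps$. By
\eqref{eq:small} and Poincar\'e's inequality, applied twice, there are affine
maps $L_\eps$ with $F_\eps-L_\eps\to0$ in $W^{1,2}(\Omega)$. Taking traces on
$\Sigma$, where $F_\eps=\psi'$, we get $L_\eps\to\psi'$ in $L^2(\Sigma)$.
Restrictions of affine maps form a finite dimensional, hence closed, subspace.
Thus $\psi'=L|_\Sigma$ for an affine map $L$.

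Finally, $\Sigma$ lies in no hyperplane. If it did, the distance to $S$ would
be harmonic on $\Sigma$ and zero on $\Gamma$, giving $\Sigma\subset S$. By
Lemma~\ref{lem:affine}, $L$ preserves distances.
\end{proof}

For the sphere we use the uniqueness part of the fundamental theorem of
hypersurfaces \cite[Chapter~1]{DT}. It states that if two isometric immersions
of a connected $(n-1)$-manifold into $\Sph^n$ have the same second fundamental
form with respect to unit normals $\xi$ and $\xi'$, then some $G\in O(n+1)$
carries the first to the second and $\xi$ to $\xi'$. The computation in the
next lemma is close to \cite[Lemma~3.1]{Gui}, which compares the mean
curvatures of the two boundaries. We compare their full second fundamental
forms.

\begin{lemma}\label{lem:boundary}
Let $\psi,\psi'\colon\Sigma^n\to\R^{n+1}$ be isometric immersions that are
$\theta$-capillary in $\Sph^n$, and let $U\subset\Gamma$ be open and connected.
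Assume one of the following.
\begin{enumerate}
\item[(i)] $0<\theta<\frac\pi2$.
\item[(ii)] $\theta=\frac\pi2$, both immersions are minimal, and the mean
curvature of $\psi|_U$ in $\Sph^n$ is nowhere zero.
\end{enumerate}
Then there is $G\in O(n+1)$ with $\psi'=G\psi$ and $\psi'_*\mu=G\psi_*\mu$ on
$U$.
\end{lemma}

\begin{proof}
Let $v,w$ be tangent to $U$. In case (i), differentiating \eqref{eq:cap} and
\eqref{eq:cap2} gives
\[
  \cos\theta\,g(\bar\nabla_v\bar\nu,\psi_*w)
  =g(\nabla^\Sigma_v\mu,w)-\sin\theta\,g(v,w)
  =\cos\theta\,g(\bar\nabla_v\hat\nu,\psi'_*w).
\]
So there is $G$ with $\psi'=G\psi$ and $\hat\nu=G\bar\nu$ on $U$. Then
$\psi'_*\mu=G\psi_*\mu$ by \eqref{eq:cap} and \eqref{eq:cap2}.

In case (ii) we have $\psi_*\mu=\psi$ and $\psi'_*\mu=\psi'$ on $\Gamma$. Let
$h,h'$ be the second fundamental forms of $\psi,\psi'$ for local unit normals.
Their restrictions to $TU$ are the second fundamental forms of $\psi|_U$ and
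$\psi'|_U$ in $\Sph^n$. By minimality these have traces $-\lambda$ and
$-\lambda'$, where $\lambda=h(\mu,\mu)$ and $\lambda'=h'(\mu,\mu)$.
Differentiating the boundary conditions gives $h(v,\mu)=h'(v,\mu)=0$, so the
Gauss equation reads
\[
  \lambda\,h(v,w)=g(R^\Sigma(v,\mu)\mu,w)=\lambda'\,h'(v,w).
\]
Taking traces, $\lambda'^2=\lambda^2\neq0$. Choose the normals along $U$ so
that $\lambda=\lambda'>0$. Then $h=h'$ on $TU$, and $\psi'=G\psi$ on $U$ for
some $G$. Consequently $\psi'_*\mu=\psi'=G\psi=G\psi_*\mu$.
\end{proof}

Theorem~B now follows by unique continuation from the boundary, a standard tool
for free boundary minimal submanifolds (see for instance
\cite[Lemma~2.1]{San}).

\begin{proof}[Proof of Theorem~B]
Let $\Gamma_0$ be a component of $\Gamma$ that $\psi$ maps into an open
hemisphere. It is not minimal in $\Sph^n$, since
$\Delta_{\Gamma_0}\psi=-(n-1)\psi$ would give $\int_{\Gamma_0}\psi=0$. So
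Lemma~\ref{lem:boundary}(ii) applies on some nonempty $U\subset\Gamma_0$. The
map $\psi'-G\psi$ is harmonic on $\Sigma$ and vanishes to first order along
$U$. Enlarge $\Sigma$ slightly across $U$ and extend this map by zero. The
extension is weakly harmonic, hence harmonic. A harmonic function on a
connected Riemannian manifold that vanishes on a nonempty open set vanishes
identically~\cite{Aro}. Hence $\psi'=G\psi$.
\end{proof}

For Theorem~C we close up $\Sigma$ with the same arcs as before, followed by
pieces of a slightly larger sphere. This time $f$ is exactly isometric and no
limit is needed.

\begin{proof}[Proof of Theorem~C]
Let $T_j$ be the components of $T$. Each $\Gamma_j=\partial T_j$ is connected,
so Lemma~\ref{lem:boundary}(i) gives $G_j\in O(n+1)$ such that $\psi'$ and
$G_j|_\Sigma$ agree to first order along $\Gamma_j$.

For small $\eps>0$ write $1+\eps e^{i\theta}=\rho e^{i\delta}$, with $\rho>0$
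and $0<\delta<\theta$. Define $X$ by~\eqref{eq:arcs}, now with $N=z$ and
$\theta\leq s\leq\pi+\delta$. Equivalently,
\[
  X=\rho(\cos\delta\,z-\sin\delta\,\bar\nu)+\eps\nu,\qquad
  \nu=\sin s\,\bar\nu-\cos s\,z .
\]
As before, this band continues $\Sigma$ to first order, has unit normal $\nu$,
and has mean curvature $\eps^{-1}+O(1)>0$. Since
$|X|^2=\rho^2+\eps^2-2\eps\rho\cos(s-\delta)$, the radius $|X|$ increases
strictly from $1$ to $\rho+\eps$. Each $X(\cdot,s)$ is a dilation of a
hypersurface parallel to $\Gamma$ in $\Sph^n$. So the band is embedded and
meets the closed unit ball only in $\Gamma$.

Let $T_j^\delta$ be the set of points of $T_j$ at spherical distance at least
$\delta$ from $\Gamma_j$. At $s=\pi+\delta$,
\[
  X=(\rho+\eps)(\cos\delta\,z-\sin\delta\,\bar\nu)=(\rho+\eps)\nu,\qquad
  \partial_sX=-\eps(\sin\delta\,z+\cos\delta\,\bar\nu).
\]
Thus the spherical region $(\rho+\eps)T_j^\delta$ continues the band over
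$\Gamma_j$ to first order. Call their union $K_j$. Then
$M=\Sigma\cup\bigcup_jK_j$ is a closed, connected, embedded $C^{1,1}$
hypersurface. Its normal $\nu$ points outward, as one sees on the spherical
regions, and $H_M>0$ on each $K_j$.

Put $f=\psi'$ on $\Sigma$ and $f=G_j$ on $K_j$. This is a $C^{1,1}$ isometric
immersion with $|\Delta_Mf|\leq H_M$. By \eqref{eq:reilly} and \eqref{eq:ros}
its harmonic extension is affine, and by Lemma~\ref{lem:affine} that extension
preserves distances.
\end{proof}

\section*{AI disclosure}
This note, including its proofs, was written by a large language model.

\end{document}
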